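\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Tr}{Tr}

\title[Homeomorphs and trace-bounded hypergraphs]{Homeomorphs and trace-bounded hypergraphs\\ from one random ordering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Long, Narayanan and Yap proved that in each dimension $k$ there is an exponent $\lambda_k>0$ such that $n^{k+1-\lambda_k}$ facets force a large $n$-vertex $k$-complex to contain a homeomorph of any fixed $k$-complex. They derived this from a bound of $n^{r-\alpha_{r,d}}$ on the Tur\'an numbers of $d$-trace-bounded $r$-partite $r$-graphs. We obtain both theorems from one lemma, whose proof takes less than a page and consists of a random ordering of the vertices, a union bound and a greedy embedding. The exponents also improve: for $k\ge2$ one may take any $\lambda_k<(k+1)^{-(k+1)}$ in place of $k^{-2k^2}$, and for $r\ge2$ any $\alpha_{r,d}<(d+1)^{1-r}$ in place of $(5rd)^{1-r}$.
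\end{abstract}

\maketitle

\section{Introduction}

The following question about $k$-dimensional simplicial complexes, or \emph{$k$-complexes}, goes back to Linial~\cite{Linial}.

\begin{problem}
Fix a $k$-complex $\cS$. How many facets force a $k$-complex on $n$ vertices to have a subcomplex homeomorphic to $\cS$?
\end{problem}

Long, Narayanan and Yap~\cite{LNY} showed that $n^{k+1-\lambda_k}$ facets suffice for large $n$, with an exponent $\lambda_k\ge k^{-2k^2}$ that does not depend on $\cS$. Our purpose is to give a much simpler proof of their theorem, in the following stronger form.

\begin{theorem}\label{thm:homeo}
Let $k\ge2$ and let $\cS$ be a $k$-complex. A $k$-complex on $n$ vertices with no homeomorph of $\cS$ has
\[
O\bigl(n^{k+1-(k+1)^{-(k+1)}}\bigr)
\]
facets. In particular, if $n\ge n_0(\cS)$, then every $k$-complex on $n$ vertices with at least $n^{k+1-k^{-2k^2}}$ facets contains a homeomorph of $\cS$.
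\end{theorem}

For $k=1$, the assertion $\lambda_1\ge1$ of~\cite{LNY} is Mader's theorem~\cite{Mader} that $C(\cS)n$ edges suffice. (The constant factor is needed here, as a cycle shows.) It is quoted in~\cite{LNY}, and we recall its short proof for completeness. For $k=2$, special arguments do better than Theorem~\ref{thm:homeo}: Keevash, Long, Narayanan and Scott~\cite{KLNS} obtained the exponent $1/5$, and Sankar~\cite{Sankar} raised it to $1/3$.

The theorem on homeomorphs is deduced in~\cite{LNY} from a theorem on $r$-uniform hypergraphs, or \emph{$r$-graphs}. Write $\ex(n,H)$ for the largest number of edges in an $n$-vertex $r$-graph with no copy of $H$. If $H$ is $r$-partite with classes $V_1,\dots,V_r$, let
\[
\Tr_i(H)=\{e\cap(V_1\cup\dots\cup V_i): e\in E(H)\}.
\]
Then $H$ is \emph{$d$-trace-bounded} if, for $2\le i\le r$, no vertex of $V_i$ lies in more than $d$ members of $\Tr_i(H)$. The second main result of~\cite{LNY}, which extends work of Conlon, Fox and Sudakov~\cite{CFS}, is the last sentence of the next theorem.

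\begin{theorem}\label{thm:trace}
Let $r\ge2$ and $d\in\N$, and let $H$ be a $d$-trace-bounded $r$-partite $r$-graph. Then
\[
\ex(n,H)=O\bigl(n^{r-(d+1)^{1-r}}\bigr).
\]
In particular, if $n\ge n_0(H)$, then every $r$-graph on $n$ vertices with at least $n^{r-(5rd)^{1-r}}$ edges contains a copy of $H$.
\end{theorem}

Both theorems are special cases of a single bound. For $y\in V_i$, let $D(y)$ be the set of vertices in $V_1\cup\dots\cup V_{i-1}$ that share an edge of $H$ with $y$. Define the \emph{weight} of $y$ recursively by
\begin{equation}\label{eq:weight}
w(y)=1+\sum_{u\in D(y)}w(u),
\end{equation}
so that the vertices of $V_1$ have weight $1$, and let $w(H)$ be the largest weight of a vertex.

\begin{theorem}\label{thm:weight}
Every $r$-partite $r$-graph $H$ satisfies $\ex(n,H)=O\bigl(n^{r-1/w(H)}\bigr)$.
\end{theorem}

Here is the idea. We reserve a random set of candidate images for each vertex of $H$, and choose $r$ further random vertices $x_1,\dots,x_r$. If these form an edge, then sending all of $V_i$ to $x_i$ gives a homomorphism. We now move the vertices of $H$ into their own sets, one class at a time. A vertex of $V_i$ can fail to move only if $x_i$ is a valid image for it while none of its candidates is. This is unlikely, because $x_i$ and the candidates were chosen in the same way.

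We know of two earlier routes to such results, both by iterated dependent random choice (see~\cite{FS} for this method). The proof in~\cite{LNY} constructs a sequence of links, carries families of bad subgraphs from each link to the next, and then embeds $H$ randomly while avoiding these families. Fox, Sankar, Simkin, Tidor and Zhou~\cite{FSSTZ} later proved that $\ex(n,H)=O(n^{r-c_r/\Delta^{r-1}})$ when $H$ is $r$-partite and its $1$-skeleton is $\Delta$-degenerate. This covers more hypergraphs than our results do, and it gives universal exponents in both problems, though with $c_r$ exponentially small in $r^2$. They use $r$ rounds of dependent random choice to find a subgraph in which every small configuration has many extensions, and then embed greedily.

Our greedy step, in which the vertices of one edge stand in for the vertices not yet embedded, is essentially that of~\cite{FSSTZ}, and our use of the barycentric subdivision follows~\cite{LNY}. The symmetry step is an instance of backwards analysis~\cite{Seidel, GW}. It expresses the principle behind dependent random choice, that a random vertex seldom lies in a small set. What is new is that, with candidate sets of the right sizes, this step lets the greedy embedding run in the original hypergraph. No subgraph has to be prepared, no common neighbourhood has to be shown to be large, and injectivity is automatic.

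Section~\ref{sec:prelim} fixes terminology. In Section~\ref{sec:homeo} we derive Theorem~\ref{thm:homeo} from Theorem~\ref{thm:weight}, and in Section~\ref{sec:trace} we prove Theorems~\ref{thm:weight} and~\ref{thm:trace}. Section~\ref{sec:conc} discusses the limits of the method.

\section{Preliminaries}\label{sec:prelim}

As in~\cite{LNY}, a $k$-complex is finite and all its facets have $k+1$ vertices, so it can be identified with the $(k+1)$-graph of its facets. A \emph{homeomorph} of $\cS$ in a complex is a subcomplex homeomorphic to $\cS$. The numbers of vertices and edges of a hypergraph $G$ are $v(G)$ and $e(G)$. Implied constants may depend on the fixed $H$ or $\cS$.

An $r$-graph $H$ is \emph{$r$-partite} if its vertices are divided into classes $V_1,\dots,V_r$ so that every edge has exactly one vertex in each class. The classes and their order are regarded as part of $H$, and we write edges as $(y_1,\dots,y_r)$ with $y_j\in V_j$.

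By induction on~\eqref{eq:weight}, the weight $w(y)$ is the number of sequences $u_1,\dots,u_t$ with $t\ge1$, $u_1=y$ and $u_{j+1}\in D(u_j)$ for all $j<t$.

\section{Homeomorphs}\label{sec:homeo}

The \emph{barycentric subdivision} of a $k$-complex $\cS$ has the nonempty faces of $\cS$ as its vertices and the maximal chains of nonempty faces as its facets. It is a standard fact that it is homeomorphic to $\cS$.

\begin{proof}[Proof of Theorem~\ref{thm:homeo}]
Let $H$ be the barycentric subdivision of $\cS$. It is a $(k+1)$-partite $(k+1)$-graph, whose class $V_i$ consists of the faces with $i$ vertices. For a face $T$, the members of $D(T)$ are the nonempty proper subsets of $T$, so $w(T)$ is the number of chains
\[
T=T_1\supsetneq T_2\supsetneq\dots\supsetneq T_t\ne\emptyset.
\]
Such a chain is determined by recording, for each element of $T$, how many of the sets $T_j$ contain it. Each of these numbers lies in $\{1,\dots,|T|\}$, so $w(H)\le(k+1)^{k+1}$. A copy of $H$ is a homeomorph of $\cS$, and the first assertion follows from Theorem~\ref{thm:weight}. The second follows from the first, since for $k\ge2$ we have $k+1<k^2$ and hence $(k+1)^{k+1}<k^{2k^2}$.
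\end{proof}

The case $k=1$ is covered by the next proposition, which is not used elsewhere. The result is Mader's~\cite{Mader}, and the proof is the classical one (see~\cite{Diestel}).

\begin{proposition}
Let $F$ be a graph with $t\ge1$ vertices and $s$ edges. Every graph $G$ with $e(G)\ge2^st\,v(G)>0$ contains a subdivision of $F$.
\end{proposition}

\begin{proof}
We use induction on $s$. For $s=0$ it is enough to note that $v(G)\ge t$. Let $s\ge1$ and $c=2^st$, and assume, by passing to a component, that $G$ is connected. Choose a maximal set $U$ such that $G[U]$ is connected and the simple graph $G/U$ obtained by contracting $U$ satisfies $e(G/U)\ge c\,v(G/U)$; any single vertex has these two properties. Then $U\ne V(G)$, so the set $N$ of vertices outside $U$ with a neighbour in $U$ is nonempty. Adding to $U$ a vertex of degree $a$ in $G[N]$ costs $G/U$ one vertex and $a+1$ edges, so $a\ge c$ by maximality. Thus $e(G[N])\ge(c/2)|N|$, and $G[N]$ contains a subdivision of $F$ with one edge deleted. A path through $U$ supplies the missing edge.
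\end{proof}

\section{Trace-bounded hypergraphs}\label{sec:trace}

The whole argument is contained in the following lemma.

\begin{lemma}\label{lem:main}
Let $H$ be an $r$-partite $r$-graph with $h\ge1$ vertices, and let $m\in\N$. Every $r$-graph $G$ with $n\ge r+hm^{w(H)}$ vertices and at least $\frac hm\binom nr$ edges contains a copy of $H$.
\end{lemma}

\begin{proof}
Order $V(G)$ uniformly at random. Let $x_1,\dots,x_r$ be the first $r$ vertices, and from the remaining vertices cut off consecutive disjoint blocks $A_y$, one for each $y\in V(H)$, with $|A_y|=m^{w(y)}$.

For $y\in V_i$, let $F(y)$ be the set of maps $f$ on $D(y)$ with $f(u)\in A_u$ for all $u\in D(y)$. (If $D(y)$ is empty, there is one such map.) By~\eqref{eq:weight},
\[
|F(y)|=\prod_{u\in D(y)}m^{w(u)}=m^{w(y)-1}.
\]
For $f\in F(y)$, let $\Gamma(y,f)$ be the set of vertices $z\in A_y\cup\{x_i\}$ such that
\[
\{f(y_1),\dots,f(y_{i-1}),z,x_{i+1},\dots,x_r\}\in E(G)
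\]
for every edge $(y_1,\dots,y_r)$ of $H$ with $y_i=y$. Call $y$ \emph{stuck} if $\Gamma(y,f)=\{x_i\}$ for some $f\in F(y)$.

To bound the probability that $y$ is stuck, condition on the set $A_y\cup\{x_i\}$, on the blocks $A_u$ with $u\ne y$, and on the vertices $x_j$ with $j\ne i$. These determine $F(y)$ and all the sets $\Gamma(y,f)$, while $x_i$ remains uniformly distributed among the $m^{w(y)}+1$ vertices of $A_y\cup\{x_i\}$. For each $f$, at most one value of $x_i$ gives $\Gamma(y,f)=\{x_i\}$. Therefore
\[
\Prob(y\text{ is stuck})\le\frac{m^{w(y)-1}}{m^{w(y)}+1}<\frac1m.
\]
So the probability that some vertex is stuck is less than $h/m$, whereas $\{x_1,\dots,x_r\}$ is an edge of $G$ with probability at least $h/m$. Fix an ordering in which $\{x_1,\dots,x_r\}$ is an edge and no vertex is stuck.

We now choose images $\phi(y)\in A_y$ class by class, so that once $V_1,\dots,V_i$ have been treated,
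\begin{equation}\label{eq:inv}
\{\phi(y_1),\dots,\phi(y_i),x_{i+1},\dots,x_r\}\in E(G)\quad\text{for every edge $(y_1,\dots,y_r)$ of $H$.}
\end{equation}
This holds for $i=0$. Suppose that it holds for $i-1$. Given $y\in V_i$, let $f\in F(y)$ be the restriction of $\phi$ to $D(y)$. Then $x_i\in\Gamma(y,f)$, by~\eqref{eq:inv} for $i-1$. As $y$ is not stuck, $\Gamma(y,f)$ also contains a vertex of $A_y$, which we take as $\phi(y)$. Doing this for every $y\in V_i$ gives~\eqref{eq:inv} for $i$.

For $i=r$, statement~\eqref{eq:inv} says that $\phi$ maps edges of $H$ to edges of $G$. Since the blocks are disjoint, $\phi$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weight}]
For $n\ge r+h$, where $h=v(H)$, apply Lemma~\ref{lem:main} with $m=\lfloor((n-r)/h)^{1/w(H)}\rfloor$. It gives $\ex(n,H)<\frac hm\binom nr=O(n^{r-1/w(H)})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
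Let $y\in V_i$ with $i\ge2$. Every vertex of $D(y)$ lies in one of the at most $d$ members of $\Tr_i(H)$ that contain $y$, so $|D(y)\cap V_j|\le d$ for each $j<i$. Vertices of $V_1$ have weight $1$, and induction on $i$ gives
\[
w(y)\le1+d\sum_{j=1}^{i-1}(d+1)^{j-1}=(d+1)^{i-1}.
\]
Hence $w(H)\le(d+1)^{r-1}$, and Theorem~\ref{thm:weight} yields the first assertion. The second follows because $d+1<5rd$.
\end{proof}

\section{Conclusion}\label{sec:conc}

For homeomorphs, the chains counted in Section~\ref{sec:homeo} correspond to the ordered partitions of $T$. Theorem~\ref{thm:homeo} therefore holds with $(k+1)^{k+1}$ replaced by the number of ordered partitions of a $(k+1)$-set, which is $13$, $75$ and $541$ for $k=2$, $3$ and $4$. This number still grows faster than exponentially, and we do not know whether one can take $\lambda_k\ge C^{-k}$ for an absolute constant $C$.

For trace-bounded hypergraphs with $r=2$, our exponent $1/(d+1)$ falls just short of the optimal $1/d$ of F\"uredi~\cite{Furedi} and of Alon, Krivelevich and Sudakov~\cite{AKS}. For general $r$, we used only that each vertex has at most $d$ neighbours in each earlier class. Under this weaker hypothesis, the exponent $(d+1)^{1-r}$ cannot be raised above $d^{1-r}$. Indeed, the complete $r$-partite $r$-graph $K$ with classes of sizes $d,\dots,d,t$ satisfies the hypothesis, the standard deletion argument gives $\ex(n,K)=\Omega(n^{r-(v(K)-r)/(e(K)-1)})$, and $(v(K)-r)/(e(K)-1)\to d^{1-r}$ as $t\to\infty$. Going beyond $d^{1-r}$ in Theorem~\ref{thm:trace} would thus require using the number of edges through a vertex in its trace, and not only the number of its neighbours.

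\end{document}
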